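\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\hat}{\widehat}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\cl{\stackrel{\mathcal{L}}{\longrightarrow}}
\def\cp{\stackrel{\mathbb{P}}{\longrightarrow}}
\def\1{\mathbf{1}}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\PVar{\mathrm{Var}}
\def\PCov{\mathrm{Cov}}
\def\TV{\mathrm{TV}}
\def\op{\mathrm{op}}
\def\calN{\mathcal{N}}
\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}
\def\bG{\overline{G}}

\title[Memory estimation for duration-driven processes]
{Central limit theorems and optimal memory estimation for duration-driven processes}
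\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long memory in network traffic is attributed to sessions with heavy-tailed durations, a mechanism outside the theory of linear processes. We prove central limit theorems for decimated quadratic statistics and for periodogram averages of Poisson superpositions of such sessions, at an arbitrary arrival rate $\lambda$. They yield the limit laws of the wavelet and local Whittle estimators of the memory parameter. The variance contains a term which is absent for linear processes and which invalidates the usual confidence intervals unless the load is heavy. For the $M/G/\infty$ process observed on $[0,n]$, with tail index $\alpha$ and second order exponent $\beta$, we show that the minimax rate is $n^{-\beta/(2\beta+1)}+(\lambda n)^{-\beta/(2\beta+\alpha)}$. Under light load, the Hill estimator of the unobserved durations can be reproduced, to first order, from the aggregate alone. This answers a question of Fa\"y, Roueff and Soulier.
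\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\{s_\ell\}$ be the points of a Poisson process with rate $\lambda$ on $\Rset$. At time $s_\ell$ a session starts, with duration $\eta_\ell>0$ and profile $U_\ell$, and one observes only the total activity
\begin{equation}\label{eq:X}
X(t)=\sum_\ell U_\ell\Big(\frac{t-s_\ell}{\eta_\ell}\Big),\qquad 0\leq t\leq n\;,
\end{equation}
or merely the counts $Y_t=\int_{t-1}^tX(s)\,\rmd s$, $t=1,\dots,n$. The durations are copies of a variable $\eta$ with distribution $G$ and tail $\bG=1-G$, the profiles are copies of a random function $U$, and all these objects are independent. A profile is a right-continuous function $u$ which vanishes on $(-\infty,0)$ and for which
$$
\|u\|=\sup_{y\geq0}\,(1+y)^3\Big\{\int_y^\infty|u(t)|\,\rmd t+\TV\big(u\1_{[y,\infty)}\big)\Big\}
$$
is finite, $\TV$ being the total variation on $\Rset$. The first two assumptions below are always in force. The third is added when a bias has to be controlled.

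\medskip
\noindent\textbf{Assumptions}~A
\begin{enumerate}
\item[(A-1)] $\bG$ is regularly varying at infinity with index $-\alpha$, where $1<\alpha<2$.
\item[(A-2)] $\PE\|U\|^4<\infty$ and $\PP(\int U\neq0)>0$.
\item[(A-3)] For some positive $c$, $\beta$ and $L$, one has $|\bG(x)-cx^{-\alpha}|\leq Lx^{-\alpha-\beta}$ for all $x\geq1$.
\end{enumerate}
\medskip

With $U=\1_{[0,1)}$, $X$ is the number of customers in an $M/G/\infty$ queue. A random multiple of this profile gives the infinite source Poisson model of network traffic \cite{MRRS,FRS}, which is also a trawl process \cite{BLSV} and a Poisson version of the error-duration model \cite{Parke}. Exponential profiles give superpositions of Ornstein--Uhlenbeck processes \cite{BN}. In all cases the spectral density is regularly varying at the origin with index $\alpha-2$, so that the memory parameter is $d=1-\alpha/2$. Most time-domain estimators of $d$ are built from statistics of the following form.

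\begin{definition}\label{def:array}
A \emph{kernel} is a bounded symmetric measurable function $K$ on $\Rset^2$ which vanishes outside a square $[0,T]^2$, $T\geq1$, and satisfies $\int K(t,t')\,\rmd t'=0$ for all $t$. The associated \emph{decimated quadratic array} at scale $\gamma>0$ is
\begin{equation}\label{eq:Q}
Q_k(K)=\iint K(t-k,t'-k)\,X(\gamma t)\,X(\gamma t')\,\rmd t\,\rmd t',\qquad k\in\Zset\;.
\end{equation}
We set $S(K)=\sum_{k=0}^{m-1}Q_k(K)$, where $m=[n/\gamma-T]$.
\end{definition}

\begin{remark}
If $K(t,t')=W(t)W(t')$, where $W$ is a bounded compactly supported wavelet, then $Q_k(K)$ is a squared wavelet coefficient and $S(K)/m$ is the scalogram. The window variances of detrended fluctuation analysis \cite{Peng} also have the form~(\ref{eq:Q}). The sum $S(K)$ involves $X$ on $[0,n]$ only.
\end{remark}

Roueff and Taqqu \cite{RT1} proved a central limit theorem for sums of squares of decimated \emph{linear} processes, and deduced in \cite{RT2} that wavelet estimators of $d$ have the same limit law for linear as for Gaussian series. But these estimators were popularized by Abry and Veitch \cite{AV} as a tool for network traffic, whose long memory is attributed to heavy-tailed durations \cite{WTSW}. For the infinite source Poisson model, Fa\"y, Roueff and Soulier \cite{FRS} obtained consistency and a rate of convergence, and asked whether this rate can be improved. To our knowledge, neither the limit law of a semiparametric estimator of $d$, wavelet or Fourier, nor the best attainable rate has been found for this model.

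We determine both, and we let $\lambda$ depend on $n$ in an arbitrary way. The answers are governed by the mean number $\mu=\lambda\gamma\bG(\gamma)$ of sessions longer than $\gamma$ which start in a window of length $\gamma$. The wavelet and local Whittle estimators are asymptotically normal, with the variance of the linear theory multiplied by a factor $1+\mathrm{const}/\mu$ (Theorems~\ref{thm:wav} and~\ref{thm:LW}). For the $M/G/\infty$ process, the minimax rate is
$$
n^{-\beta/(2\beta+1)}+(\lambda n)^{-\beta/(2\beta+\alpha)}
$$
(Theorem~\ref{thm:minimax}). When $\mu\to0$, hiding the durations costs nothing, even in the asymptotic variance (Theorem~\ref{thm:Hill}).

Section~\ref{sec:assump} describes the asymptotic framework. The two central limit theorems are in Section~\ref{sec:main} and the statistical results in Section~\ref{sec:appl}. Auxiliary lemmas are gathered in Section~\ref{sec:lemmas}, and Sections~\ref{sec:proof1} to~\ref{sec:proofHill} contain the proofs.

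\section{Main assumptions}\label{sec:assump}

Limits are taken as $n\to\infty$. The laws of $\eta$ and $U$ are fixed, except in Theorem~\ref{thm:minimax}, while $\lambda$, $\gamma$ and $m$ depend on $n$. The letter $C$ stands for constants which do not depend on $n$. Set
$$
\mu=\lambda\gamma\,\bG(\gamma)\quad\text{and}\quad N=\lambda n\,\bG(\gamma)\;.
$$

\noindent\textbf{Condition}~C
\begin{enumerate}
\item[(C-1)] $\lambda\geq1$, $\gamma\to\infty$ and $m\sim n/\gamma\to\infty$.
\item[(C-2)] $N\to\infty$.
\end{enumerate}

\begin{remark}
There are two sample sizes: the number $m$ of windows, and the mean number $N\sim m\mu$ of sessions longer than $\gamma$ in the record. We ask only that both diverge. The load $\mu$ need not have a limit. If $\lambda$ is fixed, then $\mu\to0$.
\end{remark}

Define measures on $(0,\infty)$ by $\nu_\gamma(x,\infty)=\bG(\gamma x)/\bG(\gamma)$ and $\nu(x,\infty)=x^{-\alpha}$. By (A-1) and Karamata's theorem \cite{BGT}, for $0\leq r<\alpha$ and as $\gamma\to\infty$,
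\begin{equation}\label{eq:RV}
(x^2\wedge x^r)\,\nu_\gamma(\rmd x)\to(x^2\wedge x^r)\,\nu(\rmd x)\quad\text{weakly, as finite measures on $(0,\infty)$.}
\end{equation}
In particular these measures are tight.

The rescaled sessions $z=(s,x,u)=(s_\ell/\gamma,\eta_\ell/\gamma,U_\ell)$ form a Poisson random measure $\xi$ with intensity $\mu\pi_\gamma$, where $\pi_\gamma(\rmd z)=\rmd s\,\nu_\gamma(\rmd x)\,\PP(U\in\rmd u)$. Let $\pi_\infty$ be the same measure with $\nu$ in place of $\nu_\gamma$. We write $I_1$ and $I_2$ for the single and double Wiener--It\^o integrals with respect to the compensated Poisson measure. Put $f_z(t)=u((t-s)/x)$ and
$$
h_k(z,z')=\iint K(t-k,t'-k)f_z(t)f_{z'}(t')\,\rmd t\,\rmd t'\;.
$$
Since $K$ removes the mean of $X$,
\begin{equation}\label{eq:chaos}
Q_k(K)=I_2(h_k)+\int h_k(z,z)\,\xi(\rmd z)\;.
\end{equation}
The first term comes from pairs of distinct sessions and the second from single sessions. Define
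\begin{gather*}
V_K(x)=\PE\int h_0\big((s,x,U),(s,x,U)\big)\,\rmd s,\qquad \theta(K)=\int V_K\,\rmd\nu\;,\\
\Gamma_{\gamma,k}=2\iint h_0h_k\,\rmd\pi_\gamma\,\rmd\pi_\gamma,\qquad
\Delta_{\gamma,k}=\int h_0(z,z)h_k(z,z)\,\pi_\gamma(\rmd z),\qquad\gamma\leq\infty\;,
\end{gather*}
and finally $\Gamma(K)=\sum_k\Gamma_{\infty,k}$ and $\Delta(K)=\sum_k\Delta_{\infty,k}$. These quantities describe the first two moments of the array.

\begin{proposition}\label{prop:cov}
For every kernel $K$,
\begin{equation}\label{eq:moments}
\PE[Q_k(K)]=\mu\int V_K\,\rmd\nu_\gamma,\qquad\PCov(Q_0(K),Q_k(K))=\mu^2\,\Gamma_{\gamma,k}+\mu\,\Delta_{\gamma,k}\;.
\end{equation}
The $\ell^1(\Zset)$ norms of $\Gamma_{\gamma,\cdot}$ and $\Delta_{\gamma,\cdot}$ are at most $CB_\gamma^2$ and $CB_\gamma$, where $B_\gamma=\int(x\wedge1)^2\nu_\gamma(\rmd x)$ and $C$ depends only on $K$ and the law of $U$. As $\gamma\to\infty$, these sequences converge in $\ell^1(\Zset)$ to $\Gamma_{\infty,\cdot}$ and $\Delta_{\infty,\cdot}$. Moreover $\Delta(K)\geq\int V_K^2\,\rmd\nu$, and $\Delta(K)>0$ implies $\Gamma(K)>0$.
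\end{proposition}

\begin{proof}
Let $a_k(z)=\inf_{v\in\Rset}\int_k^{k+T}|f_z(t)-v|\,\rmd t$ and $A(z)=\|u\|(x\wedge1)$. The number $a_k(z)$ is at most the integral of $|f_z|$ over $[k,k+T]$, and at most $T$ times the variation of $f_z$ there. Since $K$ has zero marginals and $a_k$ depends on $(k,s)$ only through $k-s$, we get
\begin{equation}\label{eq:local}
|h_k(z,z')|\leq Ca_k(z)a_k(z'),\qquad\sum_{k\in\Zset}a_k(z)\leq CA(z),\qquad\int a_k(z)\,\rmd s\leq CA(z)\;,
\end{equation}
and, for each $M>1$,
\begin{equation}\label{eq:decay}
a_k(z)\leq C_M\|u\|(1+|k-s|)^{-3}\quad\text{if $x\leq M$.}
\end{equation}
By~(\ref{eq:local}) and (A-2),
\begin{equation}\label{eq:aA}
\int a_kA^r\,\rmd\pi_\gamma\leq CB_\gamma,\qquad r=1,2,3\;.
\end{equation}
Thus both terms in~(\ref{eq:chaos}) are square integrable, and~(\ref{eq:moments}) follows from the isometry property and the orthogonality of $I_1$ and $I_2$. We have
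$$
|\Gamma_{\gamma,k}|\leq C\Big(\int a_0a_k\,\rmd\pi_\gamma\Big)^2,\qquad|\Delta_{\gamma,k}|\leq C\int a_0a_kA^2\,\rmd\pi_\gamma\;,
$$
which gives the $\ell^1$ bounds.

Integrate out all variables except the durations in $\Gamma_{\gamma,k}$ and $\Delta_{\gamma,k}$. The resulting functions are bounded by $C(x\wedge1)^2(x'\wedge1)^2$ and $C(x\wedge1)^2$. They are continuous, by~(\ref{eq:decay}) and the continuity of $x\mapsto f_z$ in $L^1(\Rset)$. Hence~(\ref{eq:RV}) gives convergence for each $k$. In $\sum_{|k|>k_0}\int a_0a_k(1+A^2)\,\rmd\pi_\gamma$, the part $x\notin[1/M,M]$ is uniformly small for large $M$, by~(\ref{eq:local}) and tightness. The remaining part is at most $C_Mk_0^{-2}$, by~(\ref{eq:decay}). This proves convergence in $\ell^1$.

Let $H=\sum_{k\in\Zset}h_k$. By translation invariance,
$$
\Gamma(K)=2\iint_{0\leq s<1}H(z,z')^2\,\pi_\infty(\rmd z)\,\pi_\infty(\rmd z'),\qquad
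\Delta(K)=\int_{0\leq s<1}H(z,z)^2\,\pi_\infty(\rmd z)\;.
$$
The mean of $H(z,z)$ over $s\in[0,1)$ and $u$ is $V_K(x)$, so that $\Delta(K)\geq\int V_K^2\,\rmd\nu$ by Jensen's inequality. Finally, $H(z,z')$ is the value at $(f_z,f_{z'})$ of a continuous bilinear form on the separable space $L^1(\Rset)$. Let $\mathcal S$ be the support of the image of $\pi_\infty$ under $z\mapsto f_z$. If $\Gamma(K)=0$, the form vanishes almost everywhere on $\mathcal S\times\mathcal S$, hence everywhere on this set, and so $\Delta(K)=0$.
\end{proof}

\section{Main results}\label{sec:main}

The first theorem concerns the array~(\ref{eq:Q}). With confidence intervals in mind, we fix an integer $p\geq1$ and split $S(K)$ into the batches
$$
S^{(q)}(K)=\sum_{(q-1)m/p\leq k<qm/p}Q_k(K),\qquad q=1,\dots,p\;.
$$

\begin{theorem}\label{thm:CLT}
Assume (A-1), (A-2) and Condition~C. Let $K$ be a kernel with $\Delta(K)>0$ and set
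\begin{equation}\label{eq:sigma}
\sigma_n^2=m\mu^2\,\Gamma(K)+m\mu\,\Delta(K)\;.
\end{equation}
Then the variables $p^{1/2}\sigma_n^{-1}\{S^{(q)}(K)-\PE[S^{(q)}(K)]\}$, $q=1,\dots,p$, converge jointly in law to independent $\calN(0,1)$ variables.
\end{theorem}

\begin{remark}
For $K(t,t')=W(t)W(t')$, the constant $\Gamma(K)$ is twice the sum of the squared limiting covariances of the wavelet coefficients. This is the variance of \cite[Theorem~1]{RT1}, written in the time domain. A key step in \cite{RT1} is that the fourth cumulant contribution vanishes at large scales. Here this contribution is $m\mu\Delta(K)$, and it dominates when $\mu\to0$.
\end{remark}

\begin{remark}
By \cite{MRRS}, the cumulated traffic on $[0,n]$ is close to a fractional Brownian motion if $\lambda n\bG(n)\to\infty$, and to a stable L\'evy motion if $\lambda n\bG(n)\to0$. Theorem~\ref{thm:CLT} gives a Gaussian limit in both regimes. The form of the variance depends on the same quantity, evaluated at the scale $\gamma$ instead of $n$.
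\end{remark}

The second theorem is the Fourier counterpart. Here $m$ is the number of frequencies and $\gamma=n/m$. Let $\omega_j=2\pi j/n$, $\hat Y_j=\sum_{t=1}^nY_t\rme^{\rmi\omega_jt}$ and $\calI_j=|\hat Y_j|^2/(nf(\omega_j))$, where
$$
f(\omega)=\lambda\,\PE\int_0^1\Big|\int\rme^{\rmi\omega\lceil t\rceil}U\Big(\frac{t-s}\eta\Big)\rmd t\Big|^2\rmd s
$$
is $2\pi$ times the spectral density of $\{Y_t\}$. Write $\hat u(x)=\int\rme^{\rmi xt}u(t)\,\rmd t$, $F(x)=x^2\,\PE|\hat U(x)|^2$ and $c_U=\int F\,\rmd\nu\in(0,\infty)$. For a function $w$ on $(0,1]$, set
$$
v_w(x,u)=\frac1{c_U}\int_0^1w(y)\,(2\pi y)^{-\alpha}\,|2\pi xy\,\hat u(2\pi xy)|^2\,\rmd y,\qquad
\Delta_w=\PE\int v_w(x,U)^2\,\nu(\rmd x)\;.
$$

\begin{theorem}\label{thm:per}
Assume (A-1), (A-2) and Condition~C. Let $w\not\equiv0$ be continuous on $(0,1]$, with $|w(y)|\leq C(1+|\log y|)^2$. Then $0<\Delta_w<\infty$ and
$$
\Big(m\int_0^1w^2+\frac{m\Delta_w}\mu\Big)^{-1/2}\sum_{j=1}^mw(j/m)\,(\calI_j-1)\cl\calN(0,1)\;.
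$$
\end{theorem}

\section{Application to the estimation of the memory parameter}\label{sec:appl}

Let $\tau_n=(m^{-1}+N^{-1})^{1/2}$. Under (A-3), $\zeta$ denotes a number such that
\begin{equation}\label{eq:zeta}
0<\zeta\leq\beta\quad\text{and}\quad\zeta<2-\alpha\;.
\end{equation}
An estimator is given an arbitrary value when its formula is not defined.

Given a kernel $K$, let $K_i(t,t')=2^i\sum_{l=0}^{2^i-1}K(2^it-l,2^it'-l)$. Thus $Q_k(K_i)$ is the average of $2^i$ consecutive terms of the array of $K$ at the finer scale $2^{-i}\gamma$. A change of variables gives
\begin{equation}\label{eq:scaling}
V_{K_i}(x)=2^{-i}V_K(2^ix),\qquad\theta(K_i)=2^{i(\alpha-1)}\theta(K)\;.
\end{equation}
For weights $w_0,\dots,w_{i_0}$ with $\sum w_i=0$ and $\sum iw_i=1$, the log-regression estimator of $\alpha=2-2d$ is
\begin{equation}\label{eq:est}
\hat\alpha=1+\sum_{i=0}^{i_0}w_i\log_2|S(K_i)|\;.
\end{equation}
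With a wavelet kernel, this is the estimator of \cite{AV,RT2}. Let $\hat\alpha^{(q)}$ be its version computed from the $q$th batch.

\begin{theorem}\label{thm:wav}
Assume (A-1)--(A-3), Condition~C and $\gamma^{-\zeta}=o(\tau_n)$. Suppose that $\theta(K)\neq0$ and let $K^*=\sum_iw_iK_i/(\theta(K_i)\log2)$. Then $\Gamma(K^*)$ and $\Delta(K^*)$ are positive and
\begin{equation}\label{eq:wavCLT}
\Big(\frac{\Gamma(K^*)}m+\frac{\Delta(K^*)}N\Big)^{-1/2}(\hat\alpha-\alpha)\cl\calN(0,1)\;.
\end{equation}
If $p\geq2$, and $\bar\alpha$ and $\hat s^2$ are the sample mean and the unbiased sample variance of $\hat\alpha^{(1)},\dots,\hat\alpha^{(p)}$, then $p^{1/2}(\bar\alpha-\alpha)/\hat s$ converges to Student's law with $p-1$ degrees of freedom. If $V_K$ vanishes near the origin, all this holds with $\zeta=\beta$ in place of~(\ref{eq:zeta}).
\end{theorem}

\begin{remark}
The confidence interval of the linear theory uses the variance $\Gamma(K^*)/m$. By~(\ref{eq:wavCLT}), its coverage tends to the nominal level if and only if $\mu\to\infty$. It tends to \emph{zero} if $\mu\to0$, in particular at any fixed arrival rate. The Student interval, obtained by the batching device of \cite{IM}, is valid at all loads and requires no knowledge of $\lambda$ or $U$.
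\end{remark}

Let $l_j=\log j-m^{-1}\sum_{i=1}^m\log i$. The local Whittle estimator $\hat d$ of \cite{Rob} is a minimizer over $[-1/2,1/2]$ of the convex function $d'\mapsto\sum_{j=1}^m\rme^{2d'l_j}|\hat Y_j|^2$.

\begin{theorem}\label{thm:LW}
Assume (A-1)--(A-3) and (C-1), with $\gamma=n/m$.
\begin{enumerate}[(a)]
\item If $N\to\infty$, then $\hat d\cp d$. If in addition $\gamma^{-\zeta}=o(\tau_n)$, then, with $w(y)=1+\log y$,
$$
2\,\Big(\frac1m+\frac{\Delta_w}N\Big)^{-1/2}(\hat d-d)\cl\calN(0,1)\;.
$$
\item If $N\to0$, then $\hat d\cp0$.
\end{enumerate}
\end{theorem}

\begin{remark}
At a fixed arrival rate, the estimator is thus consistent if $m/n^{1-1/\alpha}\to\infty$, and wrongly reports short memory if this ratio tends to zero. Hsieh, Hurvich and Soulier \cite{HHS} found the same threshold between stable and Gaussian limits for individual Fourier transforms of related duration-driven processes, and studied log-periodogram regression by simulation. Consistency of a parametric Whittle estimator for trawl processes is proved in \cite{DRR}.
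\end{remark}

In the rest of this section $U=\1_{[0,1)}$, and we ask how well $\alpha$ can be estimated. For $\beta>0$ and $L>2$, let $\calG$ be the set of distributions $G$ which satisfy (A-3) with $c\in[1/L,L]$ and $\alpha\in[1+1/L,2-1/L]$. Set
$$
\epsilon_n(\alpha)=n^{-\beta/(2\beta+1)}+(\lambda n)^{-\beta/(2\beta+\alpha)}\;.
$$

The restriction $\zeta<2-\alpha$ is caused by short sessions. We remove it by replacing squares of wavelet coefficients with products of coefficients whose supports are separated. Let $W=\1_{[0,1)}-\1_{[1,2)}$ and
$$
K^\circ(t,t')=\tfrac12\{W(t)W(t'-3)+W(t-3)W(t')\}\;.
$$
Writing $S_\gamma$ to show the scale, let $\hat\alpha_\gamma=1+\log_2|S_\gamma(K^\circ_1)/S_\gamma(K^\circ)|$. Let $\hat\gamma$ be the smallest power of two $\gamma\geq2\vee\log n$ such that
$$
\min\{n/\gamma,\,|S_\gamma(K^\circ)|\}\leq\gamma^{2\beta}\;.
$$
The estimator $\hat\alpha_{\hat\gamma}$ depends only on $\beta$ and on the counts $Y_1,\dots,Y_n$.

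\begin{theorem}\label{thm:minimax}
Let $U=\1_{[0,1)}$, and let $\lambda=\lambda_n\geq1$ be any sequence. Then
\begin{equation}\label{eq:upper}
\lim_{M\to\infty}\limsup_{n\to\infty}\;\sup_{G\in\calG}\;\PP_G\big(|\hat\alpha_{\hat\gamma}-\alpha|>M\epsilon_n(\alpha)\big)=0\;.
\end{equation}
Conversely, for each $\alpha_0\in(1+1/L,2-1/L)$, there is $\kappa>0$ such that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\;\inf_{\tilde\alpha}\;\sup_{G\in\calG:\,|\alpha-\alpha_0|\leq\epsilon_n(\alpha_0)}\PP_G\big(|\tilde\alpha-\alpha|\geq\kappa\,\epsilon_n(\alpha_0)\big)\geq\frac14\;,
\end{equation}
where the infimum is over all estimators based on $\lambda$ and on the whole path $\{X(t),\,0\leq t\leq n\}$.
\end{theorem}

Under light load one can match constants as well as rates. For a function $V$, let
$$
\Sigma(V)=\sum_{\ell:\,0\leq s_\ell\leq n}V(\eta_\ell/\gamma)\;.
$$
This sum cannot be observed, because the path does not tell which departure belongs to which arrival. Neither can the Hill estimator \cite{Hill} with threshold $\gamma$, namely $\hat\alpha^{\mathrm H}=\Sigma(\1_{(1,\infty)})/\Sigma(\log_+)$.

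Fix a smooth function $\vartheta\geq0$, supported in $[-1,1]$, with $\sum_{k\in\Zset}\vartheta(\cdot-k)=1$. If $V(0)=0$ and $V'$ is smooth with compact support in $(0,\infty)$, put $\Phi(t)=\{V(\infty)-V(|t|)\}/2$ and
$$
K^V(t,t')=\partial_t\partial_{t'}\Big\{\vartheta\Big(\frac{t+t'-T}2\Big)\Phi(t-t')\Big\}\;.
$$
Here $T\geq2$ is so large that the function in braces is supported in $[0,T]^2$, and thus $K^V$ is a kernel. For $M\geq2$, let $\chi_M$ be a smooth function supported in $[1,2M]$, equal to one on $[1+1/M,M]$ and monotone on either side of this interval. Let $V_M(x)=\int_0^x\chi_M(y)\,y^{-1}\rmd y$.

\begin{theorem}\label{thm:Hill}
Let $U=\1_{[0,1)}$, and assume (A-1) and Condition~C. For $V$ as above,
\begin{equation}\label{eq:recover}
\PE\,|S(K^V)-\Sigma(V)|=O\big((\mu N)^{1/2}\big)\;.
\end{equation}
Suppose moreover that (A-3) holds, $\mu\to0$ and $N^{1/2}\gamma^{-\beta}\to0$. If $M=M_n\to\infty$ slowly enough, the estimator $\check\alpha=S(K^{\chi_M})/S(K^{V_M})$ satisfies
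$$
N^{1/2}(\check\alpha-\hat\alpha^{\mathrm H})\cp0\quad\text{and}\quad N^{1/2}(\check\alpha-\alpha)\cl\calN(0,\alpha^2)\;.
$$
\end{theorem}

\begin{remark}
The rate obtained in \cite{FRS} deteriorates as $\alpha$ approaches 2, unlike that of the Hill estimator. Fa\"y, Roueff and Soulier ask whether this is due to their estimator or to the durations being hidden. The second term of $\epsilon_n(\alpha)$ is the optimal rate of Hall and Welsh \cite{HW} for $\lambda n$ observed durations, and the first is the optimal rate for Gaussian series \cite{GRS}. Hiding the durations therefore leaves the rate unchanged exactly when
$$
\lambda=O\big(n^{(\alpha-1)/(2\beta+1)}\big)\;.
$$
This includes the fixed arrival rate of \cite{FRS}. Beyond this threshold, more traffic does not improve the rate, even if every arrival and departure time is recorded. Pairs of unmatched arrivals and departures, on which $S(K^V)$ is based, were used in \cite{Gold} to estimate $G$ at a fixed point.
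\end{remark}

\begin{remark}
Some cases are left open. The results of \cite{FRS} allow $\alpha\leq1$ and session heights which depend on the durations, whereas ours do not. We do not treat on/off renewal sources, log-periodogram regression or adaptation to $\beta$. The bound~(\ref{eq:lower}) uses the equality of the session heights: with continuously distributed heights, the jump sizes would reveal the durations.
\end{remark}

\section{Technical lemmas}\label{sec:lemmas}

The first lemma is a variant of the criterion of Peccati and Taqqu \cite{PT}. Integrals are taken with respect to the non-atomic intensity of a Poisson measure, which may depend on $n$, and $\|h\|_\op$ is the norm of the integral operator with kernel $h$.

\begin{lemma}\label{lem:stein}
Let $Z_n=I_2(h_n)+I_1(\delta_n)$ have unit variance, with $h_n$ symmetric, and put $b_n(z)=\int h_n(z,\cdot)^2$. Suppose that, for every $\varepsilon>0$,
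$$
\|h_n\|_\op+\int b_n^2+\iint h_n^4+\int\delta_n^2\,\1(|\delta_n|>\varepsilon)\to0\;.
$$
Then $Z_n\cl\calN(0,1)$.
\end{lemma}

\begin{proof}
After truncating $\delta_n$ and renormalizing, we may assume that $\sup|\delta_n|\to0$. We drop the index $n$ and set $J(z)=I_1(h(z,\cdot))$. By \cite[Theorem~3.1]{PSTU}, the Wasserstein distance from $Z$ to $\calN(0,1)$ is at most
$$
\PE\big|1-\langle DZ,-D\mathsf L^{-1}Z\rangle\big|+\int\PE\big[|DZ|^2\,|D\mathsf L^{-1}Z|\big]\;,
$$
where $D$ is the difference operator and $\mathsf L$ the Ornstein--Uhlenbeck generator. Here $DZ=\delta+2J$ and $-D\mathsf L^{-1}Z=\delta+J$. The inner product equals $\int\delta^2+3\int\delta J+2\int J^2$ and has mean one. Its variance tends to zero, since
$$
\PVar\Big(\int\delta J\Big)\leq\|h\|_\op^2\int\delta^2,\qquad\PVar\Big(\int J^2\Big)\leq2\|h\|_\op^2\iint h^2+\int b^2\;.
$$
The second term is at most $C\int(|\delta|^3+\PE|J|^3)$. It tends to zero by the Cauchy--Schwarz inequality, because $\int\PE J^2\leq1$ and $\int\PE J^4=3\int b^2+\iint h^4$.
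\end{proof}

The next lemma controls all our bias terms.

\begin{lemma}\label{lem:bias}
Assume (A-3). Let $V$ be Lipschitz on $[0,\infty)$, with $V(0)=0$ and $|V'(x)|\leq C(x\wedge1)$. Then, for $\zeta$ as in~(\ref{eq:zeta}) and as $\gamma\to\infty$,
$$
\PE[V(\eta/\gamma)]=c\gamma^{-\alpha}\Big\{\int V\,\rmd\nu+O(\gamma^{-\zeta})\Big\}\;.
$$
If $V$ vanishes near the origin, this holds with $\zeta=\beta$, uniformly over $\calG$. The assumptions on $V$ are satisfied by $F$ and by $V_K$ for every kernel $K$.
\end{lemma}

\begin{proof}
We have $\PE[V(\eta/\gamma)]=\int V'(x)\bG(\gamma x)\,\rmd x$ and $\int V\rmd\nu=\int V'(x)x^{-\alpha}\rmd x$. For $\zeta\leq\beta$, (A-3) gives $|\bG(x)-cx^{-\alpha}|\leq Cx^{-\alpha-\zeta}$ for all $x>0$. In both cases $|V'(x)|x^{-\alpha-\zeta}$ is integrable, and the expansion follows.

Since $x\hat u(x)=\rmi\int\rme^{\rmi xt}\,\rmd u(t)$, this function is bounded by $\|u\|(x\wedge1)$ and its derivative by $\|u\|$. This settles the case of $F$. The even function $\rho(y)=\PE\int U(t)U(t+y)\,\rmd t$ is Lipschitz, with $|\rho(y)|+|\rho'(y)|\leq C(1+|y|)^{-3}$, and
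\begin{equation}\label{eq:VK}
V_K(x)=\iint K(t,t')\,x\,\rho\Big(\frac{t-t'}x\Big)\rmd t\,\rmd t'\;.
\end{equation}
Hence $|V_K'(x)|\leq C\int_0^T(1+t/x)^{-2}\rmd t\leq C(x\wedge1)$.
\end{proof}

The following observation will show that the limiting variances are positive.

\begin{lemma}\label{lem:conv}
Let $g\in L^1(\Rset)$ with $\int g\neq0$, and let $\varpi\neq0$ be a signed measure with $\int\rme^{|t|/2}|\varpi|(\rmd t)<\infty$. Then $y\mapsto\int g(y+t)\,\varpi(\rmd t)$ is not almost everywhere zero.
\end{lemma}

\begin{proof}
The Fourier transform of $g$ does not vanish near the origin. That of $\varpi$ is analytic in a strip, so its zeros are isolated.
\end{proof}

The last lemma is the key to the lower bound. It says that a sample of pairs whose pairing has been erased carries a bounded amount of information on the dependence, however large the sample is. This phenomenon, and the expansion used below, come from the ``broken sample'' problem \cite{DG,BH}.

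\begin{lemma}\label{lem:broken}
Let $I$ and $J$ be bounded intervals. Let $\phi$ be a function on $I\times J$ such that $|\phi|\leq\varepsilon\leq1/2$ and $\int_I\phi(s,e)\,\rmd s=\int_J\phi(s,e)\,\rmd e=0$. Consider a Poisson process on $I\times J$ with intensity proportional to $1+\phi$ and total mass $\Lambda$. Let $P_\phi$ be the joint law of its projections on $I$ and on $J$. Then the Kullback--Leibler divergence of $P_\phi$ from $P_0$ is at most $2\varepsilon^2(\Lambda\wedge1)$.
\end{lemma}

\begin{proof}
The number $M$ of points has the same law under $P_\phi$ and $P_0$. Given $M$, list the two projections in independent random orders. The likelihood ratio is the average of $\prod_{i=1}^M\{1+\phi(s_i,e_{\sigma(i)})\}$ over all permutations $\sigma$. On expanding the product, it becomes
$$
\sum_{k=0}^M\frac{(M-k)!}{M!}\sum_{|E|=|E'|=k}\Psi_{E,E'},\qquad\Psi_{E,E'}=\sum_{\sigma:E\to E'}\;\prod_{i\in E}\phi(s_i,e_{\sigma(i)})\;,
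$$
where $E,E'\subset\{1,\dots,M\}$ and $\sigma$ now runs over bijections. Under $P_0$ the $2M$ coordinates are independent and uniform. As $\phi$ has zero marginals, the $\Psi_{E,E'}$ are orthogonal. Since $|\Psi_{E,E'}|\leq k!\,\varepsilon^k$, the conditional second moment of the likelihood ratio is at most
$$
\sum_{k=0}^M\Big(\frac{(M-k)!}{M!}\Big)^2\binom Mk^2(k!)^2\varepsilon^{2k}=\sum_{k=0}^M\varepsilon^{2k}\leq1+2\varepsilon^2\,\1(M\geq1)\;.
$$
The $\chi^2$ divergence, which dominates the Kullback--Leibler divergence, is therefore at most $2\varepsilon^2\PP(M\geq1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:proof1}

We use the Cram\'er--Wold device. Let $\sum_{q=1}^pt_q^2=p$, put $c_k=t_q$ when $k$ belongs to the $q$th batch, and let $h=\sum_{k=0}^{m-1}c_kh_k$ and $\delta(z)=h(z,z)$. By~(\ref{eq:chaos}),
$$
\sum_{k=0}^{m-1}c_k\{Q_k(K)-\PE[Q_k(K)]\}=I_2(h)+I_1(\delta)\;.
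$$
By Proposition~\ref{prop:cov}, $\sigma_n^2$ is of exact order $m\mu(1+\mu)$, and the $\ell^1$ convergence shows that the variance of this sum is $\sigma_n^2(1+o(1))$. We check the conditions of Lemma~\ref{lem:stein} for $h/\sigma_n$ and $\delta/\sigma_n$, with the intensity $\mu\pi_\gamma$. Recall that $B_\gamma$ is bounded, by~(\ref{eq:RV}).

By~(\ref{eq:local}),
$$
|h(z,z')|\leq C\sum_{k=0}^{m-1}a_k(z)a_k(z')\leq CA(z)A(z')\;.
$$
Together with~(\ref{eq:aA}), the first inequality gives $\int|h(z,z')|A(z')\,\mu\pi_\gamma(\rmd z')\leq C\mu A(z)$. Hence $\|h\|_\op\leq C\mu$, by Schur's test. Using the first inequality for one factor of $h$ and the second for the others, we also get
$$
b(z)\leq C\mu A(z)\sum_{k=0}^{m-1}a_k(z),\qquad\mu\int b^2\,\rmd\pi_\gamma\leq Cm\mu^3,\qquad\mu^2\iint h^4\,\rmd\pi_\gamma\rmd\pi_\gamma\leq Cm\mu^2\;.
$$
Each of the ratios $\mu^2/\sigma_n^2$, $m\mu^3/\sigma_n^4$ and $m\mu^2/\sigma_n^4$ is $O(1/m)$. Finally $|\delta|\leq C\|u\|^2$ and $\delta^2\leq CA^3\sum_{k=0}^{m-1}a_k$, so that
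$$
\frac\mu{\sigma_n^2}\int\delta^2\,\1(|\delta|>\varepsilon\sigma_n)\,\rmd\pi_\gamma\leq C\,\PE\big[\|U\|^4\,\1(C\|U\|^2>\varepsilon\sigma_n)\big]\;.
$$
This tends to zero because $\sigma_n\to\infty$, by (C-2). \qed

\section{Proof of Theorem~\ref{thm:per}}\label{sec:proof2}

In this section the sessions $z=(s,\eta,u)$ are not rescaled. Their Poisson measure is again denoted by $\xi$, and its intensity by $\Pi$. We write $x=\eta/\gamma$, $y_j=j/m$ and $w_j=w(y_j)$.

\medskip\noindent\textbf{Step~1.} We first study $f$. For $0<\omega\leq\pi$, let $g(\omega,z)=\int\rme^{\rmi\omega\lceil t\rceil}u((t-s)/\eta)\,\rmd t$. The function $\rme^{\rmi\omega\lceil t\rceil}$ has a primitive bounded by $C/\omega$. A direct bound and an integration by parts give, for all $t_0\in\Rset$,
\begin{equation}\label{eq:gbound}
\Big|\int_{t_0}^\infty\rme^{\rmi\omega\lceil t\rceil}u\Big(\frac{t-s}\eta\Big)\rmd t\Big|\leq C\|u\|\,(\eta\wedge\omega^{-1})\Big(1+\frac{(t_0-s)_+}\eta\Big)^{-3}.
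\end{equation}
Moreover,
\begin{equation}\label{eq:gapprox}
|g(\omega,z)-\rme^{\rmi\omega s}\eta\,\hat u(\eta\omega)|\leq\omega\eta\|u\|\;.
\end{equation}
Applying~(\ref{eq:RV}) at the scale $1/\omega$, we obtain, as $\omega\to0$,
\begin{equation}\label{eq:f}
f(\omega)/\lambda=\omega^{-2}\big\{\PE[F(\eta\omega)]+O(\omega\,\bG(1/\omega))\big\}\sim c_U\,\omega^{-2}\,\bG(1/\omega)\;.
\end{equation}

\noindent\textbf{Step~2.} We next remove boundary effects. Let $g_j(z)=\1_{[0,n)}(s)\,g(\omega_j,z)$. Since $\hat Y_j$ is centered, $\hat Y_j=I_1(g_j)+I_1(r_j)$, where $r_j(z)=\int_0^n\rme^{\rmi\omega_j\lceil t\rceil}u((t-s)/\eta)\,\rmd t-g_j(z)$. By~(\ref{eq:gbound}) with $t_0=0$ and $t_0=n$,
\begin{equation}\label{eq:r}
|r_j(z)|\leq C\|u\|\,(\eta\wedge\omega_j^{-1})\sum_{t_0\in\{0,n\}}\1(s<t_0)\Big(1+\frac{t_0-s}\eta\Big)^{-3}.
\end{equation}
The last sum is at most 2 and its integral in $s$ is $\eta$. Let $\tilde g_j$ and $\tilde r_j$ be $g_j$ and $r_j$ divided by $(nf(\omega_j))^{1/2}$. By~(\ref{eq:RV}) and~(\ref{eq:f}),
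\begin{equation}\label{eq:edge}
\int\big(|\tilde r_j|^2+|\tilde r_j\tilde g_j|\big)\rmd\Pi\leq\frac{C\lambda\,\PE[\eta(\eta\wedge\omega_j^{-1})^2]}{nf(\omega_j)}\leq\frac Cj,\qquad1\leq j\leq m\;.
\end{equation}

Replacing $s$ by $s+1$ multiplies $g(\omega,z)$ by $\rme^{\rmi\omega}$. Hence, once $m<n/2$,
\begin{equation}\label{eq:orth}
g_1,\dots,g_m,\overline{g_1},\dots,\overline{g_m}\ \text{ are orthogonal in $L^2(\rmd s)$, for each fixed $(\eta,u)$.}
\end{equation}
The $\tilde g_j$ and their conjugates are thus orthonormal in $L^2(\Pi)$. In particular $\PE[\calI_j]\leq C$. The sum $\sum_jw_jI_1(\tilde g_j)\overline{I_1(\tilde r_j)}$ is a double integral, with second moment at most $2\sum_jw_j^2\int|\tilde r_j|^2\rmd\Pi$, plus $\int\sum_jw_j\tilde g_j\overline{\tilde r_j}\,\rmd\xi$. Therefore~(\ref{eq:edge}) gives
\begin{equation}\label{eq:Bartlett}
\sum_{j=1}^mw_j(\calI_j-1)=I_2(h)+I_1(\delta)+O_P(\log^3m)\;,
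\end{equation}
where $h(z,z')=\sum_jw_j\,\mathrm{Re}\{\tilde g_j(z)\overline{\tilde g_j(z')}\}$ and $\delta(z)=h(z,z)$.

\medskip\noindent\textbf{Step~3.} We compute the variance. By~(\ref{eq:orth}), $\PVar(I_2(h))=\sum_jw_j^2\sim m\int_0^1w^2$. Fix $\alpha'\in(\alpha,1+\alpha/2)$. By~(\ref{eq:gbound}), (\ref{eq:f}) and Potter's bounds \cite{BGT},
\begin{equation}\label{eq:gj}
(1+w_j^2)\,|\tilde g_j(z)|^2\leq\frac{C\|u\|^2}{m\mu}\,(xy_j\wedge1)^2\,y_j^{-\alpha'}\,\1_{[0,n)}(s)\;.
\end{equation}
Summing separately over $y_j\leq1/x$ and $y_j>1/x$, we get
\begin{equation}\label{eq:envelope}
\sum_{j=1}^m(1+w_j^2)\,|\tilde g_j(z)|^2\leq\bar\delta(z):=\frac{C\|u\|^2}\mu\,\psi(x)\,\1_{[0,n)}(s),\qquad\psi(x)=x^2\wedge x^{\alpha'-1}\;.
\end{equation}
Since $2\alpha'-2<\alpha$, the measures $\psi^2\,\rmd\nu_\gamma$ are bounded and tight, by~(\ref{eq:RV}). On $\{0\leq s<n\}$, the image of $\Pi$ under $z\mapsto(x,u)$ is $m\mu\,\nu_\gamma(\rmd x)\PP(U\in\rmd u)$. Hence $\int\bar\delta^2\,\rmd\Pi\leq Cm/\mu$.

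For each $u$, $\mu\delta(z)$ converges to $v_w(x,u)$, uniformly in $s\in[0,n)$ and in $x$ in compact subsets of $(0,\infty)$. Indeed, the terms with $y_j\leq\varepsilon$ are uniformly small for small $\varepsilon$, by~(\ref{eq:gj}), and the others are asymptotically a Riemann sum, by~(\ref{eq:gapprox}) and~(\ref{eq:f}). With the domination~(\ref{eq:envelope}), this gives $\Delta_w<\infty$ and
$$
\PVar(I_1(\delta))=\int\delta^2\,\rmd\Pi=\frac m\mu\,(\Delta_w+o(1))\;.
$$
Observe that
$$
x^{-\alpha}\,\PE[v_w(x,U)]=\frac1{c_U}\int_0^1w(y)\,(2\pi xy)^{-\alpha}F(2\pi xy)\,\rmd y\;.
$$
Lemma~\ref{lem:conv}, in the variables $\log x$ and $\log y$, shows that this function is not almost everywhere zero. So $\Delta_w>0$, and the variance $\sigma^2$ of $I_2(h)+I_1(\delta)$ is of exact order $m+m/\mu$.

\medskip\noindent\textbf{Step~4.} We check the conditions of Lemma~\ref{lem:stein}. By~(\ref{eq:orth}), $\|h\|_\op=\max_j|w_j|/2=o(\sigma)$ and $b=\frac12\sum_jw_j^2|\tilde g_j|^2\leq\bar\delta$. Thus $\int b^2\,\rmd\Pi\leq Cm/\mu=o(\sigma^4)$. Since $|\delta|\leq\bar\delta$,
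$$
\frac1{\sigma^2}\int\delta^2\,\1(|\delta|>\varepsilon\sigma)\,\rmd\Pi\leq C\,\PE\int\|U\|^4\psi^2\,\1\big(C\|U\|^2\psi>\varepsilon N^{1/2}\big)\,\rmd\nu_\gamma\to0\;.
$$
The Cauchy--Schwarz inequality gives $h(z,z')^2\leq\bar\delta(z)\bar\delta(z')$. As $\bar\delta$ is constant in $s\in[0,n)$, we may use~(\ref{eq:orth}) again:
$$
\iint h^4\,\rmd\Pi\,\rmd\Pi\leq\iint h(z,z')^2\,\bar\delta(z)\bar\delta(z')\,\rmd\Pi\,\rmd\Pi=\frac12\sum_{j=1}^me_j^2,\qquad e_j=|w_j|\int|\tilde g_j|^2\,\bar\delta\,\rmd\Pi\;.
$$
By~(\ref{eq:envelope}), $\sum_je_j\leq Cm/\mu$. By~(\ref{eq:gj}), (\ref{eq:envelope}) and tightness,
$$
\max_je_j\leq\frac{Cm}\mu\int\min\{\psi(x),x^2/m\}\,\psi(x)\,\nu_\gamma(\rmd x)=o(m/\mu)\;.
$$
Hence $\iint h^4\,\rmd\Pi\,\rmd\Pi=o(\sigma^4)$. The theorem follows from Lemma~\ref{lem:stein} and~(\ref{eq:Bartlett}). \qed

\section{Proofs of Theorems~\ref{thm:wav} and~\ref{thm:LW}}

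\begin{proof}[Proof of Theorem~\ref{thm:wav}]
By~(\ref{eq:scaling}), $x^{-\alpha}V_{K^*}(x)$ is a non-zero multiple of $\sum_iw_i\,g(i+\log_2x)$, where $g(y)=2^{-\alpha y}V_K(2^y)$. The function $g$ is integrable, with integral $\theta(K)/(\alpha\log2)\neq0$. By Lemma~\ref{lem:conv} and Proposition~\ref{prop:cov}, $\Delta(K^*)$ and $\Gamma(K^*)$ are positive.

Lemma~\ref{lem:bias} and~(\ref{eq:moments}) give
\begin{equation}\label{eq:mean}
\PE[S(K_i)]=m\lambda c\gamma^{1-\alpha}\{\theta(K_i)+O(\gamma^{-\zeta})\}\sim N\theta(K_i)\;,
\end{equation}
with $\zeta=\beta$ if $V_K$ vanishes near the origin. By Proposition~\ref{prop:cov},
\begin{equation}\label{eq:relvar}
\PVar\big(S(K_i)/\PE[S(K_i)]\big)\leq C\tau_n^2\;.
\end{equation}
Expanding the logarithms in~(\ref{eq:est}) and using~(\ref{eq:scaling}), we obtain
$$
\hat\alpha-\alpha=N^{-1}\{S(K^*)-\PE[S(K^*)]\}+o_P(\tau_n)+O(\gamma^{-\zeta})\;.
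$$
Theorem~\ref{thm:CLT} yields~(\ref{eq:wavCLT}). The same expansion holds in each batch. After a common normalization, the errors $\hat\alpha^{(q)}-\alpha$ thus converge to independent $\calN(0,1)$ variables, and the continuous mapping theorem gives the Student limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LW}]
We keep the notation of Section~\ref{sec:proof2}. The derivative of the contrast at $d'$ has the sign of $\sum_jl_jy_j^{2d'}|\hat Y_j|^2$. By convexity, $\hat d\leq d'$ if this sum is positive and $\hat d\geq d'$ if it is negative. By Stirling's formula, $l_j=1+\log y_j+O(m^{-1}\log m)$, uniformly in $j$.

(a) By~(\ref{eq:f}) and Lemma~\ref{lem:bias}, $f(\omega)=cc_U\lambda\,\omega^{-2d}(1+O(\omega^\zeta))$. At $d'=d+t$, the derivative therefore has the sign of
$$
\Psi(t)=\frac1m\sum_{j=1}^ml_j\,y_j^{2t}\,\calI_j',\qquad\calI_j'=\frac{\omega_j^{2d}\,|\hat Y_j|^2}{ncc_U\lambda}=\calI_j\,(1+O(\gamma^{-\zeta}))\;.
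$$
Recall that $\PE[\calI_j]\leq C$ and $\sum_jl_j=0$. Hence
$$
\Psi(0)=\frac1m\sum_{j=1}^m(1+\log y_j)(\calI_j-1)+o_P(\tau_n)+O_P(\gamma^{-\zeta})\;.
$$
Theorem~\ref{thm:per} also gives $m^{-1}\sum_jl_j\log(y_j)\,\calI_j'\cp\int_0^1(1+\log y)\log y\,\rmd y=1$. Since $|y^{2t}-1-2t\log y|\leq Ct^2y^{-1/2}$ for $|t|\leq1/8$, we get
$$
\Psi(t_n)=\Psi(0)+2t_n(1+o_P(1))\quad\text{whenever $t_n\to0$.}
$$
Taking $t_n=\pm(\tau_n+\gamma^{-\zeta})^{1/2}$ proves consistency. Taking $t_n=\frac t2(m^{-1}+\Delta_w/N)^{1/2}$, $t\in\Rset$, and applying Theorem~\ref{thm:per} to $\Psi(0)$ proves asymptotic normality.

(b) Choose $q_n\to\infty$ with $\lambda n\bG(q_n)\to1$. Since $N\to0$, we have $q_n=o(\gamma)$. Fix $d'$ with $0<|d'|<1/8$ and let $w_j=l_jy_j^{2d'}$. Then $m^{-1}\sum_jw_j^2$ is bounded and $m^{-1}\sum_jw_j\to2d'/(1+2d')^2$.

By~(\ref{eq:r}) and~(\ref{eq:RV}),
$$
\PE\max_{j\leq m}|I_1(r_j)|\leq C\lambda\,\PE[\eta(\eta\wedge n)]\leq C\lambda n^2\bG(n)\leq Cq_n\,\frac{n\bG(n)}{q_n\bG(q_n)}=o(q_n)\;.
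$$
Fix $M>0$. With probability tending to $\exp(-M^{-\alpha})$, no session starting in $[0,n)$ is longer than $Mq_n$. On this event, since $\int g_j\,\rmd s=0$, we have $I_1(g_j)=I_1(g_j^M)$, where $g_j^M=g_j\1(\eta\leq Mq_n)$. Karamata's theorem gives $\lambda n\,\PE[\eta^2\1(\eta\leq Mq_n)]\leq C_Mq_n^2$, and so $\int|g_j^M|^2\rmd\Pi\leq C_Mq_n^2$.

Now $m^{-1}\sum_jw_j|I_1(g_j^M)|^2$ is a double integral plus $m^{-1}\int\sum_jw_j|g_j^M|^2\,\rmd\xi$. By~(\ref{eq:orth}), the double integral has variance at most $C_Mq_n^4/m$. By~(\ref{eq:gapprox}) and the bound $|\hat u'|\leq\|u\|$, for $\eta\leq Mq_n$,
$$
\Big||g(\omega_j,z)|^2-\eta^2\Big(\int u\Big)^2\Big|\leq C\|u\|^2\eta^2\,\frac{1+Mq_n}\gamma\;.
$$
Combine these estimates, using the Cauchy--Schwarz inequality for the terms which involve $r_j$. As $M$ is arbitrary, we obtain
$$
\frac1{mq_n^2}\sum_{j=1}^mw_j|\hat Y_j|^2=\frac{2d'}{(1+2d')^2}\,R_n+o_P(1),\qquad R_n=\frac1{q_n^2}\sum_{0\leq s_\ell<n}\eta_\ell^2\Big(\int U_\ell\Big)^2=O_P(1)\;.
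$$
Choose $v>0$ with $\PP(|\int U|>v)>0$. The number of terms of $R_n$ with $\eta_\ell>\varepsilon q_n$ and $|\int U_\ell|>v$ is Poisson, with mean tending to $\varepsilon^{-\alpha}\PP(|\int U|>v)$. Hence $1/R_n=O_P(1)$. With probability tending to one, the derivative at $d'$ thus has the sign of $d'$, and so $\hat d\cp0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimax}}

Let $E_\gamma=\min\{n/\gamma,\lambda n\gamma^{-\alpha}\}$. The solution of $E_\gamma=\gamma^{2\beta}$ is
$$
\gamma_*=\min\big\{n^{1/(2\beta+1)},(\lambda n)^{1/(2\beta+\alpha)}\big\}\;.
$$
It satisfies $n^{1/(2\beta+2)}\leq\gamma_*\leq n^{1/(2\beta+1)}$ and $\epsilon_n(\alpha)/2\leq\gamma_*^{-\beta}\leq\epsilon_n(\alpha)$. Step~1 proves~(\ref{eq:upper}) and Steps~2 to~4 prove~(\ref{eq:lower}).

\medskip\noindent\textbf{Step~1.} An interval shorter than one cannot meet both $[0,2]$ and $[3,5]$, so $V_{K^\circ}$ vanishes on $(0,1)$. Let $R(t)=\int(x-t)_+\,\nu(\rmd x)=t^{1-\alpha}/(\alpha-1)$. By~(\ref{eq:VK}),
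$$
\theta(K^\circ)=\int_0^1\!\!\int_0^1\{2R(3+t'-t)-R(2+t'-t)-R(4+t'-t)\}\,\rmd t\,\rmd t'\;.
$$
By strict convexity, this is negative and bounded away from zero on $\calG$. Also $B_\gamma$ is bounded on $\calG$ for large $\gamma$, because $\bG(x)\leq Cx^{-\alpha}$. Hence~(\ref{eq:mean}), with $\zeta=\beta$, and~(\ref{eq:relvar}) hold for $K^\circ$ and $K^\circ_1$, uniformly in $G\in\calG$ and $\log n\leq\gamma\leq n/10$. In particular, $|\PE[S_\gamma(K^\circ)]|$ is of exact order $\lambda n\gamma^{-\alpha}$, and the relative variances are at most $C/E_\gamma$.

Fix $C_0>1$. When $\gamma$ doubles, $E_\gamma$ is at least halved. By Chebyshev's inequality, outside an event of probability at most $C/E_{C_0\gamma_*}\to0$, the ratio $S_\gamma(K^\circ)/\PE[S_\gamma(K^\circ)]$ lies in $[1/2,3/2]$ for all powers of two $\gamma\in[\log n,C_0\gamma_*]$. For these $\gamma$, $\min\{n/\gamma,|S_\gamma(K^\circ)|\}/E_\gamma$ then lies between two positive constants which do not depend on $C_0$. If $C_0$ is large, it follows that $\gamma_*/C_0\leq\hat\gamma\leq C_0\gamma_*$. This range contains a bounded number of powers of two. For each of them, by~(\ref{eq:mean}) and~(\ref{eq:relvar}),
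$$
\hat\alpha_\gamma-\alpha=O_P(E_\gamma^{-1/2}+\gamma^{-\beta})=O_P(\gamma_*^{-\beta})\;,
$$
uniformly over $\calG$. This proves~(\ref{eq:upper}).

\medskip\noindent\textbf{Step~2.} We construct two hypotheses by changing the tail beyond a threshold, as in \cite{HW}, but without changing the mean duration. From now on $\alpha=\alpha_0$, $\gamma=\gamma_*$ and $\varepsilon=\kappa_0\gamma^{-\beta}$, where $\kappa_0\in(0,1]$ will be chosen small. The constants $C$ do not depend on $\kappa_0$. Note that $\varepsilon\log n\to0$. Write $R_G(x)=\int_x^\infty\bG$.

Let $G_0$ have density $g_0(x)=\alpha x^{-\alpha-1}\1(x\geq1)$. Let $\chi$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Set
$$
D(x)=\chi(x/\gamma)\,\frac{x^{1-\alpha}}{\alpha-1}\,\big\{(x/\gamma)^{-\varepsilon}-1\big\},\qquad\tilde D(x)=\{1-\chi(x/n)\}\,D(x)\;.
$$
Both functions vanish for $x\leq\gamma$, and for $x\geq\gamma$ their derivatives satisfy
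\begin{equation}\label{eq:D}
|D^{(r)}(x)|+|\tilde D^{(r)}(x)|\leq C\varepsilon\,\{1+\log(x/\gamma)\}\,x^{1-\alpha-r},\qquad r=0,1,2\;.
\end{equation}
For large $n$, $g_0+D''$ is non-negative: on $[\gamma,2\gamma]$ by~(\ref{eq:D}), and beyond by direct computation. It is the density of a distribution $G_1$ with $\bG_1=\bG_0-D'$ and $R_{G_1}=R_{G_0}+D$. For $x\geq2\gamma$,
$$
\bG_1(x)=c_1x^{-\alpha-\varepsilon},\qquad c_1=\gamma^\varepsilon\,\frac{\alpha+\varepsilon-1}{\alpha-1}\to1\;.
$$
For $1\leq x\leq2\gamma$,
$$
|\bG_1(x)-c_1x^{-\alpha-\varepsilon}|\leq C\varepsilon\,\{1+|\log(\gamma/x)|\}\,x^{-\alpha}\leq C\kappa_0\,x^{-\alpha-\varepsilon-\beta}\;.
$$
Thus, for small $\kappa_0$ and large $n$, $G_0$ and $G_1$ belong to $\calG$, with tail indices $\alpha$ and $\alpha+\varepsilon$.

The law of the path on $[0,n]$ depends on $G$ only through $R_G$ on $[0,n]$. Indeed, the non-empty traces of the sessions on $[0,n]$ form a finite Poisson process of intervals. Its intensity is determined by the mean numbers $\lambda R_G(t'-t)$ of intervals which contain two given points $t\leq t'$. We may therefore replace $G_1$ by the distribution $\tilde G$ with density $g_0+\tilde D''$, for which $R_{\tilde G}=R_{G_0}+\tilde D$. This density is non-negative by~(\ref{eq:D}), since $\tilde D$ is supported in $[\gamma,2n]$.

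\medskip\noindent\textbf{Step~3.} We cut the perturbation into pieces with zero marginals. Represent a session by its arrival and departure times $(s,e)$. The intensities under $G_0$ and $\tilde G$ are
$$
\lambda g_0(e-s)\quad\text{and}\quad\lambda g_0(e-s)-\lambda\,\partial_s\partial_e\{\tilde D(e-s)\}\;.
$$
For $k\in\Zset$ and $i\geq0$ such that $\gamma_i=2^i\gamma\leq4n$, define
$$
D_{i,k}(s,e)=\vartheta\Big(\frac{8s}{\gamma_i}-k\Big)\,\vartheta\Big(\log_2\frac{e-s}{\gamma_i}\Big)\,\tilde D(e-s)\;.
$$
These smooth functions add up to $\tilde D(e-s)$. The support of $D_{i,k}$ lies in the rectangle
$$
\mathcal R_{i,k}=\frac{\gamma_i}8\,\big([k-1,k+1]\times[k+3,k+17]\big)\;,
$$
on which $\gamma_i/4\leq e-s\leq9\gamma_i/4$. Each point belongs to a bounded number of rectangles. Hence there is $c_0>0$, depending only on $\alpha$, such that for large $n$
$$
\sum_{i,k}c_0\,\gamma_i^{-1-\alpha}\,\1_{\mathcal R_{i,k}}(s,e)\leq g_0(e-s)\;.
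$$
Put $\phi_{i,k}=-c_0^{-1}\gamma_i^{1+\alpha}\,\partial_s\partial_eD_{i,k}$. As a mixed derivative of a smooth function supported in $\mathcal R_{i,k}$, it has zero marginals. By~(\ref{eq:D}), for large $n$,
$$
|\phi_{i,k}|\leq C\varepsilon(i+1)\leq1/2\;.
$$
Under either hypothesis, the sessions are therefore a superposition of independent Poisson processes. There is one process on each rectangle, with intensity $\lambda c_0\gamma_i^{-1-\alpha}$ under $G_0$ and $\lambda c_0\gamma_i^{-1-\alpha}(1+\phi_{i,k})$ under $\tilde G$. There is also a remainder, whose law is the same in both cases.

\medskip\noindent\textbf{Step~4.} The contribution of a rectangle to $X(t)$ is the number of its arrivals up to time $t$ minus the number of its departures up to time $t$. It is thus a function of the two projections of its Poisson process. At level $i$, at most $Cn/\gamma_i$ rectangles can affect the path on $[0,n]$, and each has total mass at most $C\lambda\gamma^{1-\alpha}$. By independence, Lemma~\ref{lem:broken} and the data processing inequality, the Kullback--Leibler divergence between the two laws of the path is at most
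$$
C\sum_{i\geq0}\frac n{2^i\gamma}\,\varepsilon^2(i+1)^2\,\big(\lambda\gamma^{1-\alpha}\wedge1\big)\leq C\varepsilon^2E_\gamma=C\kappa_0^2\;.
$$
For small $\kappa_0$, Pinsker's inequality bounds their total variation distance by $1/2$. Any estimator then errs by at least $\varepsilon/2$ with probability at least $1/4$ under $G_0$ or under $G_1$. This is~(\ref{eq:lower}), with $\kappa=\kappa_0/4$. \qed

\section{Proof of Theorem~\ref{thm:Hill}}\label{sec:proofHill}

We use the rescaled sessions of Section~\ref{sec:assump}, with $K=K^V$. By~(\ref{eq:chaos}), $S(K^V)=I_2(h)+\int\delta\,\rmd\xi$, where $h=\sum_{k=0}^{m-1}h_k$ and $\delta(z)=h(z,z)$. Proposition~\ref{prop:cov} gives $\PE|I_2(h)|\leq C_VB_\gamma\,m^{1/2}\mu$, where $C_V$ denotes constants depending only on the kernel $K^V$.

Let $\Theta(t)=\sum_{k=0}^{m-1}\vartheta(t-k-T/2)$. This function equals one on $[T/2,m-1+T/2]$ and vanishes outside $[0,n/\gamma]$. Integrating the mixed derivative over $[s,s+x]^2$, we get
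$$
\delta(z)=\Phi(0)\{\Theta(s)+\Theta(s+x)\}-2\Phi(x)\,\Theta(s+x/2)\;.
$$
Since $2\Phi(0)-2\Phi(x)=V(x)$, the difference $\delta(z)-\1_{[0,n/\gamma]}(s)V(x)$ vanishes unless $[s,s+x]$ meets $[0,T/2]$ or $[m-1+T/2,n/\gamma]$. This confines $s$ to a set of measure at most $C_V(1+x)$. By~(\ref{eq:local}), the difference is bounded by $C_V(x\wedge1)^2$. Therefore
\begin{equation}\label{eq:recover2}
\PE\,|S(K^V)-\Sigma(V)|\leq C_V\,m^{1/2}\mu\int(x^2\wedge x)\,\nu_\gamma(\rmd x)\;,
\end{equation}
and~(\ref{eq:recover}) follows from~(\ref{eq:RV}).

Suppose now that the additional assumptions hold. Let $M=M_n\to\infty$ so slowly that, for $V=\chi_M$ and $V=V_M$, we have $T=o(n/\gamma)$ and $C_V\mu^{1/2}\to0$. Such a choice only requires a known upper bound on $\mu$ which tends to zero. By~(\ref{eq:recover2}),
$$
\check\alpha-\alpha=\frac{\Sigma(\varphi_M)+o_P(N^{1/2})}{\Sigma(V_M)+o_P(N^{1/2})},\qquad\text{while}\qquad\hat\alpha^{\mathrm H}-\alpha=\frac{\Sigma(\varphi)}{\Sigma(\log_+)}\;,
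$$
where $\varphi_M=\chi_M-\alpha V_M$ and $\varphi=\1_{(1,\infty)}-\alpha\log_+$.

A sum $\Sigma(V)$ has mean $N\int V\rmd\nu_\gamma$ and variance $N\int V^2\rmd\nu_\gamma$. By~(\ref{eq:RV}),
$$
\int\big\{(\chi_M-\1_{(1,\infty)})^2+(V_M-\log_+)^2\big\}\rmd\nu_\gamma\leq\nu_\gamma(1,1+1/M]+\frac1{M^2}+\int_M^\infty(1+\log^2x)\,\nu_\gamma(\rmd x)\to0\;.
$$
Hence both denominators are $N(\alpha^{-1}+o_P(1))$, and $\PVar(\Sigma(\varphi_M-\varphi))=o(N)$.

Since $xV_M'(x)=\chi_M(x)$, an integration by parts gives $\int\varphi_M\,\rmd\nu=0$. Likewise $\int\varphi\,\rmd\nu=0$. A second integration by parts and (A-3) give
$$
\Big|\int\varphi_M\,\rmd\nu_\gamma\Big|\leq C\gamma^{-\beta}\int_{[1,\infty)}x^{-\alpha-\beta}\,|\rmd\varphi_M(x)|\leq C\gamma^{-\beta}\;,
$$
uniformly in $M$, and the same bound holds for $\varphi$. The means of $\Sigma(\varphi_M)$ and $\Sigma(\varphi)$ are thus $o(N^{1/2})$. Consequently, $N^{1/2}(\check\alpha-\alpha)$ and $N^{1/2}(\hat\alpha^{\mathrm H}-\alpha)$ are both equal to
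$$
\alpha N^{-1/2}\{\Sigma(\varphi)-\PE[\Sigma(\varphi)]\}+o_P(1)\;.
$$
Finally, $\int\varphi^2\rmd\nu_\gamma\to\int\varphi^2\rmd\nu=1$, and the cumulant of order $r\geq3$ of $N^{-1/2}\Sigma(\varphi)$ is $N^{1-r/2}\int\varphi^r\rmd\nu_\gamma\to0$. The limit law is therefore $\calN(0,\alpha^2)$. \qed

\begin{thebibliography}{99}

\bibitem{AV} P.~Abry and D.~Veitch. Wavelet analysis of long-range-dependent traffic. \emph{IEEE Trans. Inform. Theory}, 44:2--15, 1998.

\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields}, 131:528--552, 2005.

\bibitem{BN} O.~E. Barndorff-Nielsen. Superposition of Ornstein--Uhlenbeck type processes. \emph{Theory Probab. Appl.}, 45:175--194, 2001.

\bibitem{BLSV} O.~E. Barndorff-Nielsen, A.~Lunde, N.~Shephard and A.~E.~D. Veraart. Integer-valued trawl processes: a class of stationary infinitely divisible processes. \emph{Scand. J. Stat.}, 41:693--724, 2014.

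\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DG} M.~H. DeGroot and P.~K. Goel. Estimation of the correlation coefficient from a broken random sample. \emph{Ann. Statist.}, 8:264--278, 1980.

\bibitem{DRR} P.~Doukhan, F.~Roueff and J.~Rynkiewicz. Spectral estimation for non-linear long range dependent discrete time trawl processes. \emph{Electron. J. Stat.}, 14:3157--3191, 2020.

\bibitem{FRS} G.~Fa\"y, F.~Roueff and P.~Soulier. Estimation of the memory parameter of the infinite-source Poisson process. \emph{Bernoulli}, 13:473--491, 2007.

\bibitem{GRS} L.~Giraitis, P.~M. Robinson and A.~Samarov. Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. \emph{J. Time Ser. Anal.}, 18:49--60, 1997.

\bibitem{Gold} A.~Goldenshluger. The $M/G/\infty$ estimation problem revisited. \emph{Bernoulli}, 24:2531--2568, 2018.

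\bibitem{HW} P.~Hall and A.~H. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.}, 12:1079--1084, 1984.

\bibitem{Hill} B.~M. Hill. A simple general approach to inference about the tail of a distribution. \emph{Ann. Statist.}, 3:1163--1174, 1975.

\bibitem{HHS} M.-C. Hsieh, C.~M. Hurvich and P.~Soulier. Asymptotics for duration-driven long range dependent processes. \emph{J. Econometrics}, 141:913--949, 2007.

\bibitem{IM} R.~Ibragimov and U.~K. M\"uller. $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.}, 28:453--468, 2010.

\bibitem{MRRS} T.~Mikosch, S.~Resnick, H.~Rootz\'en and A.~Stegeman. Is network traffic approximated by stable L\'evy motion or fractional Brownian motion? \emph{Ann. Appl. Probab.}, 12:23--68, 2002.

\bibitem{Parke} W.~R. Parke. What is fractional integration? \emph{Rev. Econ. Stat.}, 81:632--638, 1999.

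\bibitem{PSTU} G.~Peccati, J.~L. Sol\'e, M.~S. Taqqu and F.~Utzet. Stein's method and normal approximation of Poisson functionals. \emph{Ann. Probab.}, 38:443--478, 2010.

\bibitem{PT} G.~Peccati and M.~S. Taqqu. Central limit theorems for double Poisson integrals. \emph{Bernoulli}, 14:791--821, 2008.

\bibitem{Peng} C.-K. Peng, S.~V. Buldyrev, S.~Havlin, M.~Simons, H.~E. Stanley and A.~L. Goldberger. Mosaic organization of DNA nucleotides. \emph{Phys. Rev. E}, 49:1685--1689, 1994.

\bibitem{Rob} P.~M. Robinson. Gaussian semiparametric estimation of long range dependence. \emph{Ann. Statist.}, 23:1630--1661, 1995.

\bibitem{RT1} F.~Roueff and M.~S. Taqqu. Central limit theorems for arrays of decimated linear processes. \emph{Stochastic Process. Appl.}, 119:3006--3041, 2009. arXiv:0805.0779.

\bibitem{RT2} F.~Roueff and M.~S. Taqqu. Asymptotic normality of wavelet estimators of the memory parameter for linear processes. \emph{J. Time Ser. Anal.}, 30:534--558, 2009. arXiv:0805.0778.

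\bibitem{WTSW} W.~Willinger, M.~S. Taqqu, R.~Sherman and D.~V. Wilson. Self-similarity through high-variability: statistical analysis of Ethernet LAN traffic at the source level. \emph{IEEE/ACM Trans. Networking}, 5:71--86, 1997.

\end{thebibliography}

\end{document}
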